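# Uniform convergence of uncountable Vapnik–Chervonenkis classes under ergodic sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Nobel proved that a countable VC class obeys the uniform law of large numbers under every stationary ergodic process, and noted that an uncountable one need not. We replace countability by a necessary and sufficient condition. A Borel parametrized VC class obeys the uniform law for every ergodic process if and only if neither it nor its family of complements contains a copy of one of three families: the orbits, the forward orbits or the dyadic orbit segments of the odometer. This list cannot be shortened. Without the VC assumption no finite list exists, but the orbits become the only obstruction once pointwise limits are admitted. We also characterize the bounded families of functions that obey the uniform law. The results yield uniform laws for families with infinite bracketing numbers.

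## 1. Introduction

The ergodic theorem controls the relative frequency of one fixed set. In statistics and learning theory the set is usually chosen after the data are seen, so convergence is needed uniformly over all candidates. For independent samples this follows from finite Vapnik–Chervonenkis (VC) dimension and a mild measurability condition. For ergodic samples, the known results require in addition that the family be countable, or approximable by a countable one. We determine exactly what is needed in place of that requirement.

Throughout, $\mathcal X$ is a Polish space. Let $\mathbf X=X_1,X_2,\ldots$ be a stationary ergodic process in $\mathcal X$ with marginal $\mu$, and let $\mathcal F$ be a uniformly bounded family of Borel functions. Put
$$
\Gamma_m(\mathcal F:\mathbf X)=\sup_{f\in\mathcal F}\Big|\frac1m\sum_{i=1}^m f(X_i)-\int f\,d\mu\Big|.
$$
Sets are identified with their indicators. We call $\mathcal F$ *ergodic Glivenko–Cantelli* (EGC) if $\Gamma_m(\mathcal F:\mathbf X)\to0$ almost surely for every such process.

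A family of sets $\mathcal C$ *shatters* a finite set $D$ if every subset of $D$ has the form $C\cap D$ with $C\in\mathcal C$. It is a *VC class* if the shattered sets have bounded size. We write $\mathcal C^c=\{\mathcal X\setminus C:C\in\mathcal C\}$.

**Theorem A** (Adams and Nobel [1]). *Every countable VC class of Borel sets is EGC.*

For uncountable families we impose only the usual measurability condition of empirical process theory, called image admissible Suslin in [6].

**Definition.** A family $\mathcal F=\{f_\theta:\theta\in\Theta\}$ is *Borel parametrized* if $\Theta$ is a standard Borel space and $(\theta,x)\mapsto f_\theta(x)$ is Borel.

For such a family $\Gamma_m$ is universally measurable. By Kingman's subadditive theorem it converges almost surely to the constant $\lim_m E\Gamma_m$ (Steele [13]).

Measurability alone does not suffice for Theorem A. As observed in [1, Section 1.2], the orbits of an irrational rotation form a VC class of null sets, and the rotation never leaves the set in which it starts. We show that this example and two variants of it account for every failure.

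### 1.1. Principal result

Let $K=\{0,1\}^{\mathbb N}$, with fair coin-tossing measure $\lambda$. For $z\in K$ and $n\ge0$, let $[z]_n$ be the set of sequences that agree with $z$ after coordinate $n$, and let $[z]=\bigcup_n[z]_n$. For $z'\in[z]$, write $z\preceq z'$ if $z=z'$ or if $z$ has a $0$ at the last coordinate where they differ. Put $[z]^+=\{z'\in[z]:z\preceq z'\}$, and define
$$
\mathcal O=\{[z]:z\in K\},\qquad \mathcal O^+=\{[z]^+:z\in K\},\qquad \mathcal O^{\rm fin}=\{[z]_n:z\in K,\ n\ge0\}.
$$

The odometer $S:K\to K$ adds one to the first coordinate and carries to the right. It preserves $\lambda$ and is ergodic. Unless $z$ is eventually constant, $[z]$ is its orbit under $S$, $[z]^+$ is its forward orbit, and $[z]_n$ is an orbit segment of length $2^n$. For a continuous map $\phi:K\to\mathcal X$, let $\mathbf X^\phi$ denote the ergodic process $X_i=\phi(S^iZ)$, where $Z\sim\lambda$.

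**Definition.** A family $\mathcal C$ *contains a copy* of a family $\mathcal B$ of subsets of $K$ if there is a continuous injection $\phi:K\to\mathcal X$ with $\mathcal B\subseteq\{\phi^{-1}(C):C\in\mathcal C\}$.

**Theorem 1.** *A Borel parametrized VC class $\mathcal C$ is EGC if and only if neither $\mathcal C$ nor $\mathcal C^c$ contains a copy of $\mathcal O$, $\mathcal O^+$ or $\mathcal O^{\rm fin}$.*

The three families are uncountable, so Theorem A is a special case. The VC assumption can also be removed, provided we pass to the closure of $\mathcal C$ in the topology of pointwise convergence.

**Theorem 2.** *For any Borel parametrized family of sets $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ is not EGC.*
2. *The pointwise closure of $\mathcal C$ or of $\mathcal C^c$ contains a copy of $\mathcal O$.*
3. *For some continuous injection $\phi:K\to\mathcal X$, almost surely $\Gamma_m(\mathcal C:\mathbf X^\phi)=1$ for every $m$.*

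Theorem 1 is sharp in three respects.

**Proposition 1.**

(a) *Each of $\mathcal O$, $\mathcal O^+$, $\mathcal O^{\rm fin}$ and their families of complements is a Borel parametrized VC class containing no copy of any of the other five.*

(b) *There is no finite list of Borel parametrized non-EGC families on $K$ such that every Borel parametrized non-EGC family of sets contains a copy of one of them.*

(c) *Theorem 1 fails for VC classes of Borel sets that are not assumed to be Borel parametrized.*

### 1.2. Families with infinite bracketing numbers

A *ladder* of length $L$ in $\mathcal C$ consists of points $x_1,\ldots,x_L$ and sets $C_1,\ldots,C_L\in\mathcal C$ such that $x_i\in C_j$ exactly when $i\le j$. Bounded ladder length is equivalent to finite Littlestone dimension.

**Corollary 1.** *Let $\mathcal C$ be Borel parametrized, with ladders of bounded length. If every member of $\mathcal C$ is both $F_\sigma$ and $G_\delta$, for instance open or closed, then $\mathcal C$ is EGC.*

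An *$\varepsilon$-bracket* for $\mu$ is a set $\{f:l\le f\le u\}$, where $l,u$ are Borel and $\int(u-l)\,d\mu\le\varepsilon$. The usual route to the EGC property is to cover a family by finitely many small brackets. Corollary 1 applies where this is impossible.

**Example.** Choose disjoint finite subsets $A_1,A_2,\ldots$ of $\mathbb R/\mathbb Z$ such that $A_n$ is $1/n$-dense and the elements of $\bigcup_n A_n$ satisfy no nontrivial integer relation. The family $\{x+A_n:x\in\mathbb R/\mathbb Z,\ n\ge1\}$ is EGC. For no $\varepsilon<1$ is it covered by finitely many $\varepsilon$-brackets for Lebesgue measure.

### 1.3. Families of functions

**Theorem 3.** *A uniformly bounded, Borel parametrized family $\mathcal F$ fails to be EGC if and only if there are numbers $a<b$ and a continuous injection $\phi:K\to\mathcal X$ such that, possibly after replacing $\mathcal F$ by $-\mathcal F$, one of the following holds.*

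(A) *For each clopen $U\subseteq K$, some $f\in\mathcal F$ satisfies $f\circ\phi\ge b$ on $U$ and $f\circ\phi\le a$ off $U$.*

(B) *There are Borel maps $\theta_n:K\to\Theta$, $n\ge0$, such that for all $n$ and $z$,*
$$
f_{\theta_n(z)}\circ\phi\ge b\ \text{ on }[z]_n,\qquad f_{\theta_n(z)}\circ\phi\le a\ \text{ off }[z].
$$

*In either case, almost surely $\Gamma_m(\mathcal F:\mathbf X^\phi)\ge b-a$ for every $m$.*

### 1.4. Related work

Vapnik and Chervonenkis [16] and Talagrand [14] characterized uniform convergence for independent samples. Adams and Nobel extended Theorem A to countable families of finite gap dimension [2], and proved that separable VC classes have finite bracketing numbers [3].

The closest earlier result is due to van Handel [15]. A sequence $(f_k)$ is *$\sigma$-independent* if there are $a<b$ such that, for every $I\subseteq\mathbb N$, some point $x$ has $f_k(x)>b$ for $k\in I$ and $f_k(x)<a$ for $k\notin I$.

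**Theorem B** (van Handel [15, Theorem 1.3 and Corollary 1.4]). *Let $\mathcal F$ be a uniformly bounded family of Borel functions with a countable pointwise dense subfamily. The following are equivalent:*

- *$\mathcal F$ is EGC;*
- *the uniform law holds for every i.i.d. process;*
- *for every $\mu$ and $\varepsilon>0$, finitely many $\varepsilon$-brackets cover $\mathcal F$;*
- *$\mathcal F$ contains no $\sigma$-independent sequence.*

Van Handel points out that this characterization breaks down without separability. Theorem 3 supplies one that does not require it. By the rotation example and the example above, the EGC property then lies strictly between the i.i.d. condition and the bracketing condition. We use Theorem B for countable families, so our argument is not an independent proof of Theorem A.

Our results are modeled on the Glimm–Effros dichotomy of Harrington, Kechris and Louveau [7], in which $\mathcal O$ is the obstruction to smoothness of a Borel equivalence relation. The order $\preceq$ appears in Kanovei's dichotomy for Borel partial orders [9]. Lemma 1 adapts the scheme of Miller's graph-theoretic proofs of such dichotomies [11], with positive measure as the notion of largeness. The embedding built from that lemma is the classical Glimm–Effros construction. Conley [5] used a Hindman-type theorem to put colorings of pairs from different orbits into canonical form. Section 4 treats pairs from the same orbit, using the idempotents of Bergelson, Blass and Hindman [4].

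### 1.5. Overview

Section 2 treats the central case, in which each function is small almost everywhere, but every finite piece of a sample path lies where some function is large. Section 3 reduces Theorems 2 and 3 to this case. Section 4 uses finite VC dimension to turn alternative (B) into one of the three families of Theorem 1. The remaining statements are proved in Section 5.

We use standard descriptive set theory from [10]. In particular, analytic sets are universally measurable. By *measurable selection* we mean the following consequence of the Jankov–von Neumann theorem. If $R\subseteq\Omega\times\Theta$ is Borel and $P$ is a Borel probability on $\Omega$, then some Borel map $\tau$ satisfies $(\omega,\tau(\omega))\in R$ for $P$-almost every $\omega$ in the projection of $R$.

## 2. Families that are small almost everywhere

**Proposition 2.** *Let $\{f_\theta:\theta\in\Theta\}$ be Borel parametrized and let $\alpha<\gamma<\beta$. Let $(Y_i)_{i\in\mathbb Z}$ be a stationary ergodic process with marginal $\nu$. Suppose that*
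$$
f_\theta\le\alpha\quad\nu\text{-almost everywhere, for every }\theta,\tag{1}
$$
*and that, almost surely,*
$$
\text{for every }n\text{ there is }\theta\text{ with }f_\theta(Y_i)\ge\beta\text{ for all }|i|\le n.\tag{2}
$$
*Then* (B) *holds with $(a,b)=(\alpha,\gamma)$ or with $(a,b)=(\gamma,\beta)$.*

We need the following result. It passes from Lebesgue measure to the stated setting by the isomorphism theorem for measures and the perfect set theorem.

**Lemma A** (Mycielski [12]). *Let $\nu$ be a nonatomic Borel probability on $\mathcal X$, and let $R_k\subseteq\mathcal X^k$, $k\ge2$, be Borel sets with $\nu^k(R_k)=1$. There is a continuous injection $\phi:K\to\mathcal X$ that maps every $k$-tuple of distinct points into $R_k$, for all $k\ge2$.*

**Proof of Proposition 2.** The measure $\nu$ is nonatomic, since (1) and (2) would conflict at an atom. Define the analytic sets
$$
H_k=\{x\in\mathcal X^k:\text{ some }\theta\text{ has }f_\theta(x_i)>\gamma\text{ for all }i\le k\}.
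$$
We distinguish two cases, in the spirit of Talagrand's criterion [14].

Suppose first that some Borel set $A$ with $\nu(A)>0$ satisfies $\nu^k(A^k\setminus H_k)=0$ for all $k$. Measurable selection gives Borel maps $\tau_k:\mathcal X^k\to\Theta$ that witness $x\in H_k$ for almost every $x\in A^k$. By (1) and Fubini's theorem, almost every $(x,y)\in A^k\times A$ satisfies
$$
f_{\tau_k(x)}(x_i)>\gamma\quad(i\le k),\qquad f_{\tau_k(x)}(y)\le\alpha .
$$
Apply Lemma A to these relations and to $\nu(\cdot\mid A)$. List $[z]_n$ lexicographically, and let $\theta_n(z)$ be the value of $\tau_{2^n}$ at the image of this list under $\phi$. Then (B) holds with levels $(\alpha,\gamma)$.

For the rest of the proof we may therefore assume that
$$
\text{whenever }\nu(A)>0,\text{ there is }k\ge2\text{ with }\nu^k(A^k\setminus H_k)>0.\tag{3}
$$
Let $\Omega=\mathcal X^{\mathbb Z}$, with a compatible metric. Let $T$ be the shift and $P$ the law of $(Y_i)$. By (2) and measurable selection, there are Borel maps $\vartheta_n:\Omega\to\Theta$ and a Borel set $\Omega_0$ of full measure such that
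$$
f_{\vartheta_n(\omega)}(\omega_i)\ge\beta\qquad(\omega\in\Omega_0,\ n\ge0,\ |i|\le n).\tag{4}
$$

### Construction of an auxiliary space

We first convert the null sets $\{f_\theta>\gamma\}$ into meager sets, while retaining enough of the shift. In a product $\Lambda=\prod_{n\ge1}\{1,\ldots,k_n\}$, a *word* $s$ is a finite initial segment. We write $\langle s\rangle$ for its cylinder and $sy$ for $s$ followed by a tail $y$.

**Lemma 1.** *There are integers $k_n\ge2$ and a continuous map $\psi:\Lambda\to\Omega_0$ with the following properties, where $\psi_0(x)$ denotes coordinate zero of $\psi(x)$.*

(a) *For every $\theta$, the set $\{x:f_\theta(\psi_0(x))>\gamma\}$ is meager.*

(b) *Any two words have extensions $s,t$ of equal length such that, for some $j\in\mathbb Z$, $\psi(ty)=T^j\psi(sy)$ for all tails $y$.*

*Proof.* Let $W_n$ be the set of words of length $n$. We construct the integers $k_n$ together with compact sets $L_n\subseteq\Omega_0^{W_n}$ and nonzero finite measures $m_n$ carried by $L_n$. We require that:

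- each coordinate projection of $L_n$ has diameter at most $2^{-n}$;
- each coordinate marginal of $m_n$ is absolutely continuous with respect to $P$;
- $L_{n+1}\subseteq L_n^{k_{n+1}}$, meaning that $(u_{si})_{s\in W_n}\in L_n$ for each $u\in L_{n+1}$ and each letter $i$.

Start with $P$ restricted to a small compact subset of $\Omega_0$ of positive measure. Each word, and each pair of words, is treated at some stage after it appears. Such a schedule exists because only finitely many words appear at each stage. Words treated at stage $n$ are first extended arbitrarily to length $n$.

*Treating a word $s\in W_n$.* Under $m_n$, coordinate zero of $u_s$ has a density with respect to $\nu$. Let $A$ be the set where this density is positive, and take $k_{n+1}=k$ from (3). The product measure $m'=m_n^k$ gives positive mass to the set of $u\in L_n^k$ for which
$$
\big((u_{s1})_0,\ldots,(u_{sk})_0\big)\notin H_k.\tag{5}
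$$

*Treating a pair $s,t\in W_n$.* Let $g_s,g_t$ be the densities with respect to $P$ of the corresponding marginals of $m_n$. Let $\kappa_s(\omega,\cdot)$ and $\kappa_t(\omega,\cdot)$ be the conditional distributions of $m_n$ given $u_s=\omega$ and $u_t=\omega$, respectively. By ergodicity there is $j$ such that
$$
D=\{\omega:g_s(\omega)>0,\ g_t(T^j\omega)>0\}
$$
has positive measure. Put $k_{n+1}=2$ and
$$
m'=\int_D\kappa_s(\omega,\cdot)\otimes\kappa_t(T^j\omega,\cdot)\,dP(\omega).
$$
Since $T$ preserves $P$, both marginals of $m'$ on $\Omega^{W_n}$ are absolutely continuous with respect to $m_n$. Thus $m'$ is carried by the set of $u\in L_n^2$ for which
$$
u_{t2}=T^ju_{s1}.\tag{6}
$$

In either case, inner regularity gives a compact subset $L_{n+1}$ of the indicated set with positive $m'$-measure and sufficiently small diameter. Let $m_{n+1}$ be the restriction of $m'$ to it. This completes the recursion.

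For $x\in\Lambda$, project $L_n$ to the coordinate $x_1\cdots x_n$. These projections are decreasing nonempty compact sets whose diameters tend to zero. Let $\psi(x)$ be their common point. Then $\psi$ is continuous. Moreover,
$$
(\psi(sy))_{s\in W_n}\in L_n\quad\text{for every tail }y.\tag{7}
$$
Indeed, for any $u^{(r)}\in L_{n+r}$, the tuples $(u^{(r)}_{sy_1\cdots y_r})_{s\in W_n}$ lie in $L_n$ and converge to the tuple in (7).

Property (b) follows from (6) and (7). Suppose the Borel set in (a) is not meager. Then it is comeager in some cylinder, and hence in $\langle s\rangle$ for a word $s$ at which (5) was imposed. By the Baire category theorem it contains all of $s1y,\ldots,sky$ for some tail $y$. The images of these points under $\psi_0$ form a tuple in $H_k$, contradicting (5) and (7). ∎

### Construction of the embedding

Let $B$ be the set of pairs $(x,x')\in\Lambda^2$ such that
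$$
f_{\vartheta_n(\psi(x))}(\psi_0(x'))>\gamma\quad\text{for some }n.
$$
This set is Borel, and each section $B_x$ is meager by Lemma 1(a). By the Kuratowski–Ulam theorem, $B$ is meager. By (4), it contains the closed set $\Delta=\{(x,x'):\psi_0(x)=\psi_0(x')\}$. Choose symmetric dense open sets $O_1\supseteq O_2\supseteq\cdots$ in $\Lambda^2$ that are disjoint from $\Delta$ and whose intersection is disjoint from $B$.

We recursively choose nonempty blocks $u_n^0,u_n^1$ of equal length, and integers $j_n$. For a binary word $s$ of length $n$, write $u(s)=u_1^{s_1}\cdots u_n^{s_n}$. We require that
$$
\langle u(s0)\rangle\times\langle u(t1)\rangle\subseteq O_n\qquad(s,t\in\{0,1\}^{n-1}),\tag{8}
$$
$$
\psi(u(0^{n-1}1)y)=T^{j_n}\psi(u(0^n)y)\qquad\text{for all tails }y.\tag{9}
$$
To obtain (8), take the finitely many pairs $(s,t)$ in turn and lengthen the two blocks, using that $O_n$ is dense and open. Then lengthen them once more by Lemma 1(b) to obtain (9). Induction on $n$ gives
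$$
\psi(u(s)y)=T^{s_1j_1+\cdots+s_nj_n}\psi(u(0^n)y)\qquad(s\in\{0,1\}^n).\tag{10}
$$

For $z\in K$, define
$$
u(z)=u_1^{z_1}u_2^{z_2}\cdots,\qquad \phi(z)=\psi_0(u(z)),\qquad \theta_n(z)=\vartheta_{|j_1|+\cdots+|j_n|}\big(\psi(u(z))\big).
$$
By (4) and (10), $f_{\theta_n(z)}\circ\phi\ge\beta$ on $[z]_n$.

If $z_n\ne z'_n$, then $(u(z),u(z'))\in O_n$ by (8). Hence the continuous map $\phi$ is injective. If $z'\notin[z]$, this holds for infinitely many $n$, so $(u(z),u(z'))\notin B$. It follows that $f_{\theta_n(z)}(\phi(z'))\le\gamma$ for every $n$. Thus (B) holds with levels $(\gamma,\beta)$, and Proposition 2 is proved. ∎

## 3. Reductions and proofs of Theorems 2 and 3

Three lemmas connect the general case to Proposition 2. They are proved in the Appendix. In each, $\mathcal F$ is uniformly bounded and Borel parametrized.

**Lemma 2.** *If $\mathcal F$ contains a $\sigma$-independent sequence, then* (A) *holds.*

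**Lemma 3.** *Suppose that $\mathcal F$ contains no $\sigma$-independent sequence and that $\lim_m E\Gamma_m(\mathcal F:\mathbf X)>0$. Possibly after replacing $\mathcal F$ by $-\mathcal F$, there are Borel sets $\emptyset\ne\Theta'\subseteq\Theta$ and $A\subseteq\mathcal X$, and levels $\alpha<\beta$, with the following properties. Each $f_\theta$, $\theta\in\Theta'$, is at most $\alpha$ $\mu$-almost everywhere on $A$, and*
$$
\limsup_m\frac1m\,E\max_{\theta\in\Theta'}\#\{1\le i\le m:X_i\in A,\ f_\theta(X_i)\ge\beta\}>0.\tag{11}
$$

**Lemma 4.** *Under the conclusion of Lemma 3, some stationary ergodic process satisfies* (1) *and* (2) *for the family $\{f_\theta:\theta\in\Theta'\}$.*

### 3.1. Proof of Theorem 3

Suppose that $\mathcal F$ is not EGC. If it contains a $\sigma$-independent sequence, Lemma 2 gives (A). Otherwise Lemmas 3 and 4 and Proposition 2 give (B).

Conversely, fix $m$ and a point $z$ that is not eventually constant. Under (A), place $Sz,\ldots,S^mz$ in a clopen set of arbitrarily small measure. Under (B), place them in some $[z]_n$ and use $\lambda([z])=0$. In either case, for each $\varepsilon>0$ some member of $\mathcal F$ has sample mean at least $b$ and expectation at most $a+\varepsilon$. Hence $\Gamma_m\ge b-a$. This direction does not use the measurability of the maps $\theta_n$. ∎

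For a family of sets, the functions take only two values, so we may take $b-a=1$. Call a family $\{D_n(z):n\ge0,\ z\in K\}$ a *system* if
$$
[z]_n\subseteq D_n(z)\subseteq[z]\quad\text{for all }n,z.
$$
Call it *Borel* if each relation $z'\in D_n(z)$ is Borel. Then (A) says that $\mathcal C$ contains a copy of the family of clopen sets. Alternative (B) implies that $\mathcal C$ or $\mathcal C^c$ contains a copy of a Borel system.

### 3.2. Proof of Theorem 2

Theorem 3 shows that statements 1 and 3 are equivalent. Every $[z]$ is in the pointwise closure of the clopen sets, and it is the pointwise limit of $D_n(z)$ in any system. By compactness of $\{0,1\}^{\mathcal X}$, taking preimages under $\phi$ commutes with pointwise closure. Hence 1 implies 2.

Now suppose that $\phi$ witnesses 2 and that $\Gamma_m(\mathcal C:\mathbf X^\phi)\to0$ almost surely. Choose $z,z'$ in different orbits, neither eventually constant, and $m$ such that $\Gamma_m<1/2$ at both. Some $C\in\mathcal C\cup\mathcal C^c$ contains $\phi(S^iz)$ and omits $\phi(S^iz')$ for all $1\le i\le m$. Its probability is then both greater and less than $1/2$, a contradiction. ∎

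## 4. Proof of Theorem 1

Each of $\mathcal O$, $\mathcal O^+$ and $\mathcal O^{\rm fin}$ includes a system. For $\mathcal O^+$, take the forward orbit of the least point of $[z]_n$. By the converse argument in Section 3.1, a copy of any of them in $\mathcal C$ or $\mathcal C^c$ rules out the EGC property.

Now let $\mathcal C$ be a Borel parametrized VC class that is not EGC. Alternative (A) is impossible, because the clopen sets shatter every finite set. Replacing $\mathcal C$ by $\mathcal C^c$ if necessary, we may assume that $\mathcal C$ contains a copy of a Borel system $D_n(z)$. We simplify this system by taking preimages under continuous injections $K\to K$. Every family so obtained has a copy in $\mathcal C$, and is therefore a VC class.

For finite $I\subseteq\mathbb N$, let $\sigma_I$ flip the coordinates in $I$. A coordinate where $z$ and $z'$ differ has *sign* $+$ if $(z_i,z'_i)=(0,1)$, and sign $-$ otherwise.

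### 4.1. Removing dependence on the tail

We first arrange that, for all $n$ and all binary words $s,t$ of equal length,
$$
\text{whether }ty\in D_n(sy)\text{ does not depend on }y\in K.\tag{12}
$$

The countably many sets $B_{n,I}=\{z:\sigma_Iz\in D_n(z)\}$ are Borel. So there are open sets $U_{n,I}$ and dense open sets $G_1,G_2,\ldots$ such that $B_{n,I}$ and $U_{n,I}$ agree on $\bigcap_kG_k$.

We choose binary words $v_k$ recursively and put $\iota(z)=z_1v_1z_2v_2\cdots$. Let $\ell_k$ be the position of $z_k$ in $\iota(z)$, with $\ell_0=0$. Note that $\ell_k$ is known before $v_k$ is chosen. Choose $v_k$ so that each of the $2^k$ cylinders $\langle s_1v_1\cdots s_kv_k\rangle$:

- lies in $G_k$;
- is contained in or disjoint from $U_{n,I}$, for each $n\le\ell_k$ and $I\subseteq\{1,\ldots,\ell_k\}$.

These finitely many requirements can be met by successively lengthening $v_k$.

Replace $D_n(z)$ by $\iota^{-1}D_{\ell_n}(\iota(z))$, which is again a system. Let $s,t$ have length $k$. If $n<k$, then (12) holds by construction, since $\iota(ty)=\sigma_I\iota(sy)$ with $I=\{\ell_i:s_i\ne t_i\}$. If $n\ge k$, then $ty\in D_n(sy)$ for every $y$.

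### 4.2. Idempotent blocks

Let $\Sigma$ be the monoid of finite words in the four letters $(a,b)\in\{0,1\}^2$ and a marker $*$. Consider a word with exactly one marker, preceded by $n$ letters. With the marker deleted, it spells a pair $(s,t)$ of binary words. Set $c=1$ on this word if $ty\in D_n(sy)$, which is unambiguous by (12). In all other cases set $c=0$.

We recall some facts from [8]. The product of a discrete semigroup $\Sigma$ extends associatively to its Stone–Čech compactification $\beta\Sigma$. The map $u\mapsto xuy$ is continuous whenever $x\in\Sigma$ and $y\in\beta\Sigma$. Homomorphisms of discrete semigroups extend to continuous homomorphisms. We also extend $c$ continuously to $\beta\Sigma$.

Let $V$ be the semigroup of nonempty words in the letters $0,1,v$, and let $V_0$ consist of those without $v$. Write $w(a)$ for the result of substituting $a$ for $v$ in $w$.

**Lemma B** (Bergelson, Blass and Hindman [4]). *There are idempotents $q\in\beta V_0$ and $p\in\beta(V\setminus V_0)$ such that $pq=qp=p$ and $p(0)=p(1)=q$.*

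Indeed, take a minimal idempotent $q$ of $\beta V_0$ and a minimal idempotent $p$ of $\beta V$ below it. Then $p$ lies in the ideal $\beta(V\setminus V_0)$. Each $p(a)$ is an idempotent of $\beta V_0$ below $q$, and so equals $q$.

Let $h_{ab}:V\to\Sigma$ send $w$ to the word spelling $(w(a),w(b))$, and put $e_{ab}=h_{ab}(p)$. By Lemma B, $e_{00}=e_{11}$; call this element $e_0$. Write $e_+=e_{01}$ and $e_-=e_{10}$. All three are idempotent. Since $h_{ab}(q)=e_0$ for all $a,b$, we have
$$
e_0e_\pm=e_\pm e_0=e_\pm .
$$
By continuity, for any finitely many pairs $(x,y)\in\Sigma\times\beta\Sigma$ there is a single word $w\in V\setminus V_0$ such that
$$
c(x\,h_{ab}(w)\,y)=c(x\,e_{ab}\,y)\quad\text{for all these pairs and all }a,b.\tag{13}
$$

The next lemma is where finite VC dimension is used.

**Lemma 5.** *If $x\in\Sigma$ has exactly one marker, then*
$$
c(xe_+e_-e_+)=c(xe_+),\qquad c(xe_-e_+e_-)=c(xe_-).
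$$

*Proof.* Fix $N$. For $U\subseteq\{1,\ldots,N\}$ and $1\le i\le N$, define binary words indexed by $j=0,\ldots,N+1$ by
$$
a^U_j=\mathbf 1\{j\in U\},\qquad b^i_j=\mathbf 1\{j\ne i\}.
$$
The product $\prod_{j=0}^{N+1}e_{a^U_jb^i_j}$ begins and ends with $e_+$. A factor $e_-$ can occur only at $j=i$, and it does so exactly when $i\in U$. The product therefore equals $e_+e_-e_+$ if $i\in U$, and $e_+$ otherwise.

Applying (13) from left to right, choose $w_0,\ldots,w_{N+1}$ so that, for all $U$ and $i$,
$$
c\Big(x\prod_j h_{a^U_jb^i_j}(w_j)\Big)=c\Big(x\prod_j e_{a^U_jb^i_j}\Big).
$$
The word on the left spells a pair $(s_U,t_i)$ whose first entry depends only on $U$ and whose second depends only on $i$. The number $n$ of letters before its marker is fixed.

If $c(xe_+e_-e_+)\ne c(xe_+)$, the sets $D_n(s_U0^\infty)$ therefore shatter the $N$ points $t_i0^\infty$. This is impossible for large $N$. Exchanging $0$ and $1$ in $a^U$ and $b^i$ proves the second identity. ∎

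### 4.3. A canonical system

**Lemma 6.** *The family $\mathcal C$ contains a copy of a system $D'_r(z)$ for which there is a function $g:\{+,-\}^2\to\{0,1\}$ with the following property. If $z'\in[z]\setminus[z]_r$, then $z'\in D'_r(z)$ exactly when $g(\rho,\rho')=1$, where $\rho$ and $\rho'$ are the first and last signs of $(z,z')$ after coordinate $r$.*

*Proof.* Let $R=\{e_+,e_-,e_+e_-,e_-e_+\}$. Let $\mathcal Y$ consist of the empty word, the elements of $R$, and the products $u{*}y$ in which $y\in R$ and $u$ is empty, $e_0$ or $e_+$. Choose $w_0,w_1,\ldots$ recursively so that $w_k$ satisfies (13) for every $y\in\mathcal Y$ and every $x\in\Sigma$ of length at most $|w_0\cdots w_{k-1}|+1$. Define
$$
\chi(z)=w_0(1)\,w_1(z_1)\,w_2(z_2)\cdots,
$$
$$
\chi_r(z)=w_0(0)\cdots w_r(0)\,w_{r+1}(z_{r+1})\,w_{r+2}(z_{r+2})\cdots,
$$
$$
D'_r(z)=\chi^{-1}D_{|w_0\cdots w_r|}(\chi_r(z)).
$$
Each $w_k$ contains $v$. Hence $\chi$ is a continuous injection and $D'$ is a system.

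Suppose that $z$ and $z'$ last differ at coordinate $k>r$. The indicator of $z'\in D'_r(z)$ is the value of $c$ at
$$
h_{01}(w_0)\,h_{0z'_1}(w_1)\cdots h_{0z'_r}(w_r)\ *\ h_{z_{r+1}z'_{r+1}}(w_{r+1})\cdots h_{z_kz'_k}(w_k).
$$
Working from right to left, replace each factor $h_{ab}(w_i)$ by $e_{ab}$. While we are to the right of the marker, the accumulated product lies in $R$ or equals $e_+e_-e_+$ or $e_-e_+e_-$. In the last two cases, Lemma 5 lets us shorten it to $e_+$ or $e_-$, which preserves its first and last signs. To the left of the marker only $e_0$ and $e_+$ occur.

The accumulated product thus lies in $\mathcal Y$ before each replacement, so (13) shows that $c$ never changes. The final value is $c(e_+{*}\,e_\rho e_{\rho'})$, which we take as $g(\rho,\rho')$. ∎

If $g$ is identically zero, then $D'_r(z)=[z]_r$, and $\mathcal C$ contains a copy of $\mathcal O^{\rm fin}$.

Otherwise fix $\rho,\rho'$ with $g(\rho,\rho')=1$. Choose binary words $s,t$ of length two that differ in both coordinates, with signs $\rho,\rho'$ in that order. Consider the sets
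$$
F(z)=\{z':tz'\in D'_0(sz)\}\subseteq[z],
$$
of which $\mathcal C$ contains a copy. The set $F(z)$ contains $z$ and every $z'\in[z]$ for which $(z,z')$ has last sign $\rho'$. It contains the other points of $[z]$ exactly when $g(\rho,-\rho')=1$.

Consequently one of the formulas
$$
F(z)=[z],\qquad F(z)=[z]^+,\qquad F(z)=\{z'\in[z]:z'\preceq z\}
$$
holds for all $z$. The first gives $\mathcal O$ and the second gives $\mathcal O^+$. The third gives $\mathcal O^+$ after all coordinates are flipped. This proves Theorem 1. ∎

## 5. Proofs of the remaining results

### 5.1. Proof of Proposition 1

**(a)** The parametrizations by $z$ or $(z,n)$ are Borel. In each of $\mathcal O$, $\mathcal O^+$ and $\mathcal O^{\rm fin}$, two members are nested or disjoint, so no three points are shattered. The members are countable and their complements are cocountable. These properties pass to preimages under injections, so it suffices to compare the three uncomplemented families.

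The family $\mathcal O$ contains no copy of the other two, since its members are disjoint. Neither does $\mathcal O^{\rm fin}$, since its members are finite. Forward orbits within one orbit are nested, so they cannot cut out a two-point set together with both of its singletons. Hence $\mathcal O^+$ contains no copy of $\mathcal O^{\rm fin}$.

Finally, suppose that $\phi$ gives a copy of $\mathcal O$ in $\mathcal O^+$. Forward orbits are well ordered by $\preceq$. The Borel set
$$
\{z:\phi(z)\preceq\phi(z')\text{ for all }z'\in[z]\}
$$
therefore meets each orbit exactly once. Its images under the flips $\sigma_I$ partition $K$ into countably infinitely many sets of equal measure, which is impossible.

**(b)** For $z'\in[z]$, let $\operatorname{osc}(z,z')$ be the number of changes in the sequence of signs of $(z,z')$. For $d\ge2$, let $\mathcal E_d$ be the Borel system
$$
E^d_n(z)=[z]_n\cup\{z'\in[z]:d\text{ divides }\operatorname{osc}(z,z')\}.
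$$
No $\mathcal E_d$ is EGC. If a finite list existed, one of its families would have copies in $\mathcal E_d$ and $\mathcal E_{d'}$ for some $d\ne d'$. That family consists of countable sets, so by Theorem 3 it contains a copy of a Borel system $D_n(z)$. This system then has copies in both $\mathcal E_d$ and $\mathcal E_{d'}$.

We make the following choices for the two embeddings simultaneously, and describe them for the embedding $\phi$ into $\mathcal E_d$. Since $[z]_n\subseteq D_n(z)$ for all $n$, the map $\phi$ sends orbits into orbits. For each $z$ there are $n$ and $I$ with
$$
D_0(z)=[z]\cap\phi^{-1}E^d_n(\sigma_I\phi(z)).
$$
For fixed $n,I$ this condition is Borel in $z$. So one choice of $n,I$ works on a Borel set $B_0$ of positive measure. Take $N_0\ge n$ with $I\subseteq\{1,\ldots,N_0\}$, and shrink $B_0$ so that the first $N_0$ coordinates of $\phi$ are constant on it.

Given $B_{i-1}$, there is a nonempty finite $J_i$ with $\lambda(B_{i-1}\cap\sigma_{J_i}B_{i-1})>0$, since infinitely many translates of $B_{i-1}$ cannot be almost disjoint. Choose a Borel subset $B_i$ of this intersection with positive measure, and $N_i>N_{i-1}$, such that on $B_i$:

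- $\phi\circ\sigma_{J_i}=\sigma_{I_i}\circ\phi$ for a fixed nonempty $I_i\subseteq(N_{i-1},N_i]$;
- the first $N_i$ coordinates of $\phi$ are constant.

Put $M=2(d+d')$ and $r=16M$, and fix $z\in B_r$. For $\epsilon\in\{0,1\}^r$, the point $z^\epsilon=\sigma_{J_1}^{\epsilon_1}\cdots\sigma_{J_r}^{\epsilon_r}z$ lies in $B_0$, and
$$
\phi(z^\epsilon)=\sigma_{I_1}^{\epsilon_1}\cdots\sigma_{I_r}^{\epsilon_r}\phi(z).
$$
The signs of $(\sigma_I\phi(z^\epsilon),\phi(z^{\epsilon'}))$ therefore consist of a fixed word, followed by a word $\pm\pi_i$ for each $i$ with $\epsilon_i\ne\epsilon'_i$. Here $\pi_i$ is fixed and nonempty, and $\pm$ is the sign of $(\epsilon_i,\epsilon'_i)$.

By the pigeonhole principle there are $M$ indices on which the first and last letters of $\pi_i$ are constant, for each of the two embeddings. For $0\le m<M$, choose $\epsilon,\epsilon'$ that differ exactly at these indices, with first sign $+$ and $m$ sign changes. For each embedding, the resulting oscillation is either a constant plus $m$ for all $m$, or a constant minus $m$ for all $m$.

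The set of $m<M$ for which $z^{\epsilon'}\in D_0(z^\epsilon)$ is thus cut out both by a residue class modulo $d$ and by a residue class modulo $d'$. It has at least two elements, so $d=d'$, a contradiction.

**(c)** Carry out Bernstein's construction, adding a whole orbit at each step. This gives a union of orbits $A\subseteq K$ such that neither $A$ nor its complement contains an uncountable compact set. In particular, $A$ has outer measure one, so the VC class $\{[z]:z\in A\}$ fails the uniform law for the odometer. A copy of $\mathcal O$, $\mathcal O^+$ or $\mathcal O^{\rm fin}$ in this class would force $\phi(K)\subseteq A$. There is no copy in its family of complements either, since those sets are cocountable. ∎

### 5.2. Proof of Corollary 1 and the example

A shattered set of size $L$ yields a ladder of length $L$, so $\mathcal C$ is a VC class. The families $\mathcal O^+$ and $\mathcal O^{\rm fin}$ and their complements contain arbitrarily long strict chains, hence arbitrarily long ladders. Each $[z]$ is countable and dense in $K$, and so is not $G_\delta$. This excludes a copy of $\mathcal O$ in $\mathcal C$ or $\mathcal C^c$. Theorem 1 now gives the corollary.

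In the example, the absence of integer relations implies that distinct members share at most one point. There is therefore no ladder of length three. The members are closed, so the corollary applies.

If a bracket of size less than one contains members of the family, these members all lie in $U=\{u\ge1\}$, whose Lebesgue measure $|U|$ is less than one. Given $\delta>0$, the density theorem gives an arc $J$ with $|U\cap J|<\delta|J|$. For large $n$, the arcs $J-a$, $a\in A_n$, cover the circle, and a minimal subcover has total length at most two. Hence
$$
|\{x:x+A_n\subseteq U\}|\le2\delta .
$$
This measure thus tends to zero for each bracket, so finitely many brackets cannot cover the family. ∎

## Appendix

### A.1. Proof of Lemma 2

Let $(f_k)$ be $\sigma$-independent at levels $a<b$, and enumerate the clopen subsets of $K$ as $U_1,U_2,\ldots$. For each $z$ there is a point $x$ with $f_k(x)>b$ when $z\in U_k$ and $f_k(x)<a$ otherwise. This relation between $z$ and $x$ is Borel.

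By measurable selection and Lusin's theorem, $x$ can be chosen continuously for $z$ in an uncountable compact set, and hence in a Cantor set $K'\subseteq K$. The choice is injective because clopen sets separate points. Every relatively clopen subset of $K'$ has the form $U_k\cap K'$. Composing with a homeomorphism $K\to K'$ gives (A). ∎

### A.2. Proof of Lemma 3

Write $\mu_m$ for the empirical measure. After a change of sign if necessary, and an increasing affine rescaling, we may assume that $0\le f_\theta\le1$ and
$$
\eta:=\limsup_m E\sup_\theta(\mu_mf_\theta-\mu f_\theta)>0.
$$
Choose an integer $L$ such that $\delta=1/L<\eta/3$.

Take a countable subfamily of $\mathcal F$ that is dense in the $L^1(\mu)$ distance. By Theorem B it is covered by finitely many $\delta$-brackets $[l_j,u_j]$, which we truncate to $[0,1]$. Almost everywhere inequalities survive $L^1$ limits. Hence the Borel sets
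$$
\Theta_j=\{\theta:l_j\le f_\theta\le u_j\ \ \mu\text{-almost everywhere}\}
$$
cover $\Theta$. Discard any that are empty.

For $0\le r\le L$, put $A_{jr}=\{(r-1)\delta<u_j\le r\delta\}$. At every point of $\mathcal X$,
$$
f_\theta\le u_j+2\delta+\sum_r\mathbf 1_{A_{jr}\cap\{f_\theta\ge(r+1)\delta\}}.
$$
For $\theta\in\Theta_j$ we also have $\mu f_\theta\ge\mu u_j-\delta$. Consequently,
$$
\sup_\theta(\mu_mf_\theta-\mu f_\theta)\le3\delta+\max_j|\mu_mu_j-\mu u_j|+\sum_{j,r}\max_{\theta\in\Theta_j}\mu_m\big(A_{jr}\cap\{f_\theta\ge(r+1)\delta\}\big).
$$
The middle term tends to zero in mean by the ergodic theorem. Since $3\delta<\eta$, the expectation of some term of the finite sum has positive upper limit. For that term take $\Theta'=\Theta_j$, $A=A_{jr}$, $\alpha=r\delta$ and $\beta=(r+1)\delta$. ∎

### A.3. Proof of Lemma 4

Let $P$ be the law of the two-sided extension of $\mathbf X$ on $\Omega=\mathcal X^{\mathbb Z}$. Write $T$ for the shift on any sequence space. For finite $I\subseteq\mathbb Z$, define the analytic set
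$$
E_I=\{\omega:\text{ some }\theta\in\Theta'\text{ has }\omega_i\in A\text{ and }f_\theta(\omega_i)\ge\beta\text{ for all }i\in I\}.
$$
Choose Borel sets $E'_I\subseteq E_I$ of the same $P$-measure.

Let $\xi^m(\omega)\in\{0,1\}^{\mathbb Z}$ be the indicator of a largest $I\subseteq\{1,\ldots,m\}$ with $\omega\in E_I$, with ties broken in a fixed order. Let $Q_m$ be the average over $1\le j\le m$ of the laws of $(T^j\omega,T^j\xi^m(\omega))$ under $P$. Its first marginal is $P$, and
$$
Q_m\{(\omega,\xi):\ \omega\notin E'_I,\ \xi=1\text{ on }I\}=0\quad\text{for every finite }I.\tag{14}
$$
By (11), $\limsup_m Q_m(\xi_0=1)>0$.

The measures $Q_m$ are tight, and shifting changes $Q_m$ by at most $2/m$ in total variation. Some subsequence therefore converges weakly to an invariant probability $Q$ with first marginal $P$ and $Q(\xi_0=1)>0$.

Because the first marginal is fixed, the convergence also holds on every set $E\times D$ with $E$ Borel and $D$ clopen. To see this, approximate $\mathbf 1_E$ in $L^1(P)$ by bounded continuous functions. Thus $Q$ satisfies (14). Almost every ergodic component of $Q$ satisfies (14) as well, and has first marginal $P$ because $P$ is ergodic. We may therefore assume that $Q$ is ergodic.

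We now induce on the event $\{\xi_0=1\}$, a device also used in [1, Lemma 5]. Under $Q(\cdot\mid\xi_0=1)$, let $(Y_i)_{i\in\mathbb Z}$ list in order the points $\omega_j$ with $\xi_j=1$, with $Y_0=\omega_0$. An induced transformation of an ergodic system is measure preserving and ergodic, so this process is stationary and ergodic. Its marginal is carried by $A$ and is absolutely continuous with respect to $\mu$, which gives (1). Property (14) for $Q$ gives (2). ∎
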